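\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cl}{\mathbb{C}\ell}
\newcommand{\hox}{\mathbin{\hat\otimes}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\sI}{\mathscr{I}}
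\newcommand{\sJ}{\mathscr{J}}

\title{The Cayley transform in bivariant and equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Cayley isomorphism of Bourne, Kellendonk and Rennie from $K$-theory to equivariant Kasparov theory. For graded Real $C^*$-algebras $A$ and $B$ with an action of a locally compact group or groupoid $G$, the Cayley transform identifies $KKR^G(A\hox\Cl_{1,0},B)$ with a van Daele group of paths of odd self-adjoint unitaries. The inverse is given on cycles by an explicit tridiagonal matrix. As an application we prove that Dumitra\c{s}cu's $KE^G$-theory is isomorphic to $KK^G$-theory, which was previously known to be a direct summand of it.
\end{abstract}

\parindent=0in
\parskip=0.05in

\section{Introduction}

This paper describes equivariant $KK$-theory in terms of odd self-adjoint unitaries (OSUs), with formulas that convert cycles in both directions. Both algebras may be graded and may carry a real structure. The symmetry may be any locally compact, $\sigma$-compact group or groupoid.

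Van Daele \cite{vD} built a group $DK(B)$ from the OSUs over a graded algebra $B$. Roe \cite{Roe} identified it with $KKR(\Cl_{1,0},B)$, and Kubota \cite{Kubota} gave a twisted equivariant version. Bourne, Kellendonk and Rennie \cite[Theorem 4.15]{BKR} realised Roe's identification on cycles, using the graded Cayley transform $\Cay_e(D)=e(D+e)(D-e)^{-1}$ and its inverse. These isomorphisms have since been developed into an index theory for real $C^*$-modules \cite{BCDR}. In each of them the first variable of $KK$ is a Clifford algebra.

We allow any separable algebra $A$ in the first variable. Single OSUs commuting with $A$ and $G$ no longer suffice (Example \ref{ex:circle}). Our cycles are therefore paths $(U_t)_{t\geq1}$ of OSUs which are locally compact perturbations of a base point $e$, and which commute with $A$ and $G$ in the limit $t\to\infty$. We write $DK^G(A,B)$ for their homotopy classes. The main result, Theorem \ref{thm:main}, is that
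\[
 KKR^G(A\hox\Cl_{1,0},B)\to DK^G(A,B),\qquad
 [(e,X,D)]\mapsto\big[\big(e,\,X,\,e(D+te)(D-te)^{-1}\big)\big]
\]
is an isomorphism, and that the tridiagonal matrix \eqref{eq:chain} gives its inverse.

{\em The two maps are inverse to each other through explicit homotopies, and the proof needs neither the Kasparov product nor an absorption theorem.}

The closest bivariant result is that of Dadarlat, Willett and Wu \cite[Theorem 4.4]{DWW}. For separable, ungraded, complex algebras with no group action, they identify $KK(A,B)$ with the $K$-theory of a version of Yu's localisation algebra \cite{Yu}. Willett and Yu \cite{WY} recast this in terms of paths of projections. The proof goes through absorbing representations and Paschke duality, and the reverse map of \cite[Section 5]{DWW} takes values in $E$-theory. For group actions, Thomsen has described $KK^G$ by completely positive asymptotic morphisms \cite{Th99} and by a dual algebra \cite{Th05}. What we add is a Cayley isomorphism that admits gradings, real structures and non-compact groups and groupoids together, with an inverse that is a formula for a Kasparov module.

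Several of our tools are borrowed. Rescaling $D$ to $D/t$ is familiar from the $E$-theory of Connes and Higson \cite{CH}. Sampling an asymptotic object at slowly increasing times and combining the samples with a shift is a device of Manuilov and Thomsen \cite{MT}. The matrix \eqref{eq:chain} is an operator-valued, half-infinite form of the fully dimerised Rice--Mele chain \cite{RM}, a model for the Thouless pump \cite{Thouless}.

The same matrix settles a question about a different theory. Dumitra\c{s}cu \cite{Dum} defined groups $KE^G(A,B)$ lying between $KK$-theory and $E$-theory, and a product-preserving map $\Theta:KK^G\to KE^G$. Meyer \cite{Meyer}, who expected the two theories to agree, proved that $KE^G$ contains $KK^G$ as a direct summand. We show in Theorem \ref{thm:KE} that $\Theta$ is an isomorphism. We know of no earlier proof of its surjectivity.

Section \ref{sec:prelim} fixes notation and defines $DK^G(A,B)$. Section \ref{sec:iso} constructs the two maps and proves the main theorem. In Section \ref{sec:K} we recover the isomorphism of \cite{BKR}, and in Section \ref{sec:KE} we treat $KE$-theory.

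\section{Preliminaries}\label{sec:prelim}

{\bf Conventions}: Throughout, $G$ is a locally compact, $\sigma$-compact Hausdorff groupoid with open source and range maps $d$ and $r$. The reader may take $G$ to be a group. The $G$-algebras $A$ and $B$ are $\Z_2$-graded and Real, with $A$ separable and $B$ $\sigma$-unital. Modules are graded, Real and countably generated, and all actions preserve these structures. The operators in a cycle are required to be Real. Our constructions preserve this property, since they use only real-valued functions. Forgetting real structures gives the complex case of each proof, and complexifying gives the real case.

Commutators are graded. We write $\End_B(X)$ and $\End^0_B(X)$ for the adjointable and the compact operators on $X_B$. We put $L=[1,\infty)$, $B[0,1]=C([0,1],B)$, $x^\pm=\max(\pm x,0)$ and $t\vee t'=\max(t,t')$. We often use that continuous functional calculus is uniformly norm continuous on bounded sets.

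\subsection{$C^*$-modules and defects}

An \emph{$(A,B)$-module} is a $G$-equivariant $C^*$-module $X_B$ with an equivariant, possibly degenerate, representation of $A$; see \cite{Kas88,LeGall}. The action of $G$ is a unitary $\mathsf V:d^*X\to r^*X$. An operator $T\in\End_B(X)$ gives two operators on $r^*X$, namely $T^r=r^*T$ and $T^d=\mathsf V(d^*T)\mathsf V^*$.

\begin{defn}
The \emph{defects} of $T$ are the operators
\[
 [T,a]\quad(a\in A),\qquad\qquad (T^d-T^r)b\quad(b\in r^*A).
\]
Let $\fD(X)$ be the set of operators whose defects are all compact. Let $\fK(X)$ be the set of \emph{locally compact} operators, those for which $Ta$ and $aT$ are compact for all $a\in A$. A bounded family $(T_t)$ indexed by $L$ or $\N$, possibly on varying modules, is \emph{asymptotically central} if each of its defects tends to zero in norm as $t\to\infty$.
\end{defn}

When $G$ is a group, $r^*A=C_0(G,A)$ and the second defect is the function $g\mapsto(gTg^{-1}-T)b(g)$. Asymptotic centrality then says that $[T_t,a]\to0$ and that $(gT_tg^{-1}-T_t)a\to0$ uniformly on compact subsets of $G$.

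The elements $fa^r$ with $f\in C_c(G)$ and $a\in A$ span a dense subspace of $r^*A$, and so do the elements $fa^d$. Since $A$ is separable and $G$ is $\sigma$-compact, asymptotic centrality can be checked on a fixed countable list of defects. We call these the \emph{test defects}.

\begin{lemma}\label{lem:algebras}
The set $\fD(X)$ is a unital $C^*$-algebra and $\fK(X)$ is a closed ideal in it. The asymptotically central families also form a unital $C^*$-algebra.
\end{lemma}
\begin{proof}
The operators with compact commutators $[T,a]$ form a $C^*$-algebra containing $\fK(X)$ as an ideal. For such $T$, the two spanning sets above show that, modulo compact operators, $T^r$ and $T^d$ lie in the graded commutant of $r^*A$. The remaining condition says that they agree modulo the annihilator of $r^*A$, which is a closed ideal in that commutant. This condition is preserved by products, adjoints and limits. If $T\in\fK(X)$, then $T^r$ and $T^d$ both lie in the annihilator. For families, replace compact operators by families tending to zero.
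\end{proof}

\subsection{$KK$-theory with base points}

A \emph{base point} on an $(A,B)$-module $X$ is an OSU $e$ with $e^d=e^r$ and $[e,a]=0$ for all $a\in A$.

\begin{defn}
A \emph{Kasparov module} is a pair $(X,F)$ with $F\in\fD(X)$ odd and self-adjoint and $F^2-1\in\fK(X)$. If $F$ anti-commutes with a base point $e$, we call $(e,X,F)$ a \emph{based} Kasparov module. A \emph{localisation} of $(e,X,F)$ is a bounded, norm continuous, asymptotically central path $(F_t)_{t\in L}$ of odd self-adjoint operators which anti-commute with $e$ and satisfy $F_t-F\in\fK(X)$.
\end{defn}

Homotopy classes of Kasparov modules form the group $KKR^G(A,B)$ of \cite{Kas80,Kas88,LeGall,Moutuou}. For groups, Kasparov also asks that $F$ be $G$-continuous. This makes no difference, since averaging $F$ against a probability density in $C_c(G)$ is a locally compact perturbation. A Kasparov module is \emph{degenerate} if its defects and the operators $(F^2-1)a$ vanish.

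Tensoring with $\Cl_{1,0}$ and using the Morita equivalence between $\Cl_{1,1}$ and $\C$ identifies $(A,B\hox\Cl_{0,1})$-modules with $(A,B)$-modules that have a base point. So the homotopy classes of based Kasparov modules form the group
\[
 KKR^G(A,B\hox\Cl_{0,1})\cong KKR^G(A\hox\Cl_{1,0},B),
\]
where $e$ represents the generator of $\Cl_{1,0}$.

The next lemma is the usual convexity argument for quasi-central approximate units, cf.\ \cite{Arveson} and \cite[Lemma 1.4]{Kas88}.

\begin{lemma}\label{lem:loc}
Let $F\in\fD(X)$ be odd and self-adjoint, and put $F(h)=F-\frac12(hF+Fh)$. There is a norm continuous path $(h_t)$ of even positive compact contractions such that $F(h_t)$ is asymptotically central. One path can serve countably many $F$, and it can be chosen to commute with a given base point. In particular every based Kasparov module has a localisation.
\end{lemma}
\begin{proof}
Take an even Real approximate unit $(k_n)$ for $\End_B^0(X)$. If $e$ is given, replace $k_n$ by $\frac12(k_n+ek_ne)$. The bounded sequences $F(k_n)$, $F(k_n)^r$ and $F(k_n)^d$ tend to zero strictly. Each defect of $F(k_n)$ is thus a bounded, strictly null sequence in a $C^*$-algebra of compact operators, and so is weakly null. By Mazur's theorem there is a convex combination $h_n$ of $k_n,k_{n+1},\dots$ for which the first $n$ test defects of $F(h_n)$ have norm less than $1/n$. This can be arranged for $n$ operators $F$ at once. Now interpolate linearly.
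\end{proof}

\subsection{Bivariant van Daele $K$-theory}

\begin{defn}\label{def:DK}
A \emph{van Daele cycle} for $(A,B)$ is a triple $(e,X,U)$, where $X$ is an $(A,B)$-module with base point $e$, and $U=(U_t)_{t\in L}$ is a norm continuous, asymptotically central path of OSUs with $U_t-e\in\fK(X)$ for all $t$. A \emph{homotopy} is a cycle for $(A,B[0,1])$. We let $DK^G(A,B)$ be the set of cycles modulo the equivalence relation generated by unitary equivalence and homotopy.
\end{defn}

Direct sum makes $DK^G(A,B)$ an abelian monoid. A cycle is \emph{degenerate} if $(U_t-e)a=0$ for all $t$ and $a$. It is then homotopic to zero through the module $C_0([0,1),X)$. A \emph{uniform homotopy} is a path of cycles on a fixed $(e,X)$ that is continuous for the norm $\sup_t\|U_t\|$. It defines a homotopy on $C([0,1],X)$.

\begin{lemma}\label{lem:close}
Cycles $(e,X,U)$ and $(e,X,U')$ with $\|U_t-U'_t\|\to0$ are uniformly homotopic.
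\end{lemma}
\begin{proof}
The path $\tau\mapsto(U_{t\vee\tau})_{t\in L}$ is a uniform homotopy on any compact interval of $\tau$, and likewise for $U'$. So we may assume that $\|U_t-U_t'\|\leq1$ for all $t$. Then $W=(1-\lambda)U+\lambda U'$ is invertible in the $C^*$-algebra of continuous asymptotically central paths in $\fD(X)$, and $W_t=e$ modulo $\fK(X)$. The phases $W|W|^{-1}$, $\lambda\in[0,1]$, give the required path.
\end{proof}

\section{A bivariant Cayley isomorphism}\label{sec:iso}

We first define a map from Kasparov modules to van Daele cycles, then a construction in the opposite direction, and finally compute both composites.

\subsection{The Cayley transform of a Kasparov module}

Fix a base point $e$ on $X$. Every OSU $W$ decomposes as
\begin{equation}\label{eq:cs}
 W=ec+s,\qquad c=\tfrac12(eW+We),\qquad s=\tfrac12(W-eWe).
\end{equation}
Here $c$ and $s$ are commuting self-adjoint operators with $c^2+s^2=1$. The operator $c$ is even and commutes with $e$, while $s$ is odd and anti-commutes with $e$. Conversely, any pair with these properties defines an OSU $ec+s$.

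Let $\theta:\R\to[-\frac\pi2,\frac\pi2]$ be the continuous function that equals $\arcsin$ on $[-1,1]$ and is constant on each of the remaining half-lines. Put $\rho(x)=\cos\theta(x)=\sqrt{(1-x^2)^+}$. For $F$ odd, self-adjoint and anti-commuting with $e$, we obtain an OSU
\begin{equation}\label{eq:kappa}
 \kappa_e(F)=-e\cos2\theta(F)+\sin2\theta(F)=e-2e\rho(F)^2+2F\rho(F).
\end{equation}
This is the Cayley transform of \cite{BKR} written in terms of the bounded transform. Indeed, if $D$ is odd, self-adjoint and regular and anti-commutes with $e$, then $(D-e)^2=1+D^2$, and so
\begin{equation}\label{eq:cayley}
 \Cay_e(D)=e+2(D-e)(1+D^2)^{-1}=\kappa_e\big(D(1+D^2)^{-1/2}\big).
\end{equation}

\begin{lemma}\label{lem:A}
There is a well-defined additive map
\[
 \fA:KKR^G(A\hox\Cl_{1,0},B)\to DK^G(A,B),\qquad \fA[(e,X,F)]=[(e,X,\kappa_e(F_t))],
\]
where $(F_t)$ is any localisation of $F$.
\end{lemma}
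\begin{proof}
The path $\kappa_e(F_t)$ is norm continuous, and it is asymptotically central by Lemma \ref{lem:algebras}. Since $F_t^2-1\in\fK(X)$ and $\rho(\pm1)=0$, we have $\rho(F_t)\in\fK(X)$. Hence $\kappa_e(F_t)-e\in\fK(X)$. The localisations of $F$ form a convex set, so any two give uniformly homotopic cycles. A localisation of a homotopy restricts to localisations of its ends, which proves homotopy invariance. The construction respects unitary equivalences and direct sums.
\end{proof}

For unbounded modules no choice is needed. By an \emph{unbounded based Kasparov module} $(e,X,D)$ we mean that $D$ is odd, self-adjoint and regular, anti-commutes with $e$ and has locally compact resolvent, and that
\begin{equation}\label{eq:unbdd}
 Da-(-1)^{|a|}aD,\qquad D^db-(-1)^{|b|}bD^r
\end{equation}
are defined on $\Dom D$ and $\Dom D^r$ and have adjointable extensions. Here $a$ and $b$ run through sets of homogeneous elements with dense span in $A$ and $r^*A$.

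\begin{prop}\label{prop:unbdd}
For an unbounded based Kasparov module, $F_t=D(t^2+D^2)^{-1/2}$ is a localisation of the bounded transform $F_1$. Consequently
\[
 \fA[(e,X,D)]=\big[\big(e,\,X,\,e(D+te)(D-te)^{-1}\big)\big].
\]
\end{prop}
\begin{proof}
We follow Baaj and Julg \cite{BJ}. On $\Dom D$ we have
\[
 F_t=\frac1\pi\int_0^\infty\sum_{\nu=\pm\sqrt{t^2+\mu^2}}(D+i\nu)^{-1}\,d\mu .
\]
Write either operator in \eqref{eq:unbdd} as $\delta=D'a-\epsilon aD''$ with $\epsilon=\pm1$. Then
\[
 (D'+i\nu)^{-1}a-\epsilon a(D''+i\epsilon\nu)^{-1}=-\epsilon(D'+i\nu)^{-1}\delta\,(D''+i\epsilon\nu)^{-1}
\]
has norm at most $\|\delta\|/\nu^2$. Integrating, $[F_t,a]$ and $F_t^db-(-1)^{|b|}bF_t^r$ have norm at most $\|\delta\|/t$ for the corresponding $\delta$. The first estimate gives $[F_t^r,b]\to0$, so $(F_t)$ is asymptotically central.

The integrand becomes compact after right multiplication by an element of $A$, respectively $r^*A$. As in \cite{BJ}, taking adjoints and using the density of products gives $F_1\in\fD(X)$. Finally $F_t-F_1=f_t(D)$ for a continuous path $f_t\in C_0(\R)$, so this difference is locally compact and norm continuous. The formula for $\fA$ is \eqref{eq:cayley} applied to $D/t$.
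\end{proof}

\subsection{The chain of a van Daele cycle}

Grade $\ell^2(\N)$ by the parity of $k\in\N=\{0,1,\dots\}$, and put $\hat X=\ell^2(\N)\hox X$ and $\hat e=1\hox e$. Thus $\hat X$ is a sum of copies of $X$, which we call \emph{sites}. On the odd sites the grading is reversed, and $e$ and the odd elements of $A$ act with the opposite sign. Let $p$ be the projection onto site $0$.

Let $(W_n)_{n\in\N}$ be a sequence of OSUs on $X$. Write $W_n=ec_n+s_n$ as in \eqref{eq:cs}, and put $\alpha_n=c_n^+$ and $\beta_n=c_n^-$. The \emph{chain} of $(W_n)$ is the operator
\begin{equation}\label{eq:chain}
 H=H(W_n)=\begin{pmatrix}
 s_0&\alpha_0\\
 \alpha_0&-s_0&\beta_0\\
 &\beta_0&s_1&\alpha_1\\
 &&\alpha_1&-s_1&\beta_1\\
 &&&\beta_1&s_2&\ddots\\
 &&&&\ddots&\ddots
 \end{pmatrix}\in\End_B(\hat X).
\end{equation}
It is odd and self-adjoint, and it anti-commutes with $\hat e$. For fixed $n$ the operators $\alpha_n,\beta_n,s_n$ commute, with $\alpha_n\beta_n=0$ and $\alpha_n^2+\beta_n^2+s_n^2=1$. These relations alone give
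\begin{equation}\label{eq:square}
 H^2=1-\beta_0^2\,p+R,
\end{equation}
where $R$ is self-adjoint and its only non-zero entries on or above the diagonal are
\begin{equation}\label{eq:R}
 \begin{gathered}
 R_{2n+2,2n+2}=\beta_n^2-\beta_{n+1}^2,\qquad R_{2n+1,2n+2}=\beta_n(s_{n+1}-s_n),\\
 R_{2n+1,2n+3}=\beta_n(\alpha_{n+1}-\alpha_n).
 \end{gathered}
\end{equation}

A matrix with $m$ non-zero diagonals has norm at most $m$ times the supremum of the norms of its entries. It is therefore compact if its entries are compact and tend to zero along the diagonals. Also, since $A$ and $G$ act diagonally, the entries of a defect of $H$ at a homogeneous element are, up to sign, the defects of the entries of $H$.

\begin{lemma}\label{lem:chain}
Let $(W_n)$ be an asymptotically central sequence of OSUs in $\fD(X)$, with $W_{n+1}-W_n\in\fK(X)$ and $\|W_{n+1}-W_n\|\to0$. Then $H\in\fD(\hat X)$ and $R\in\fK(\hat X)$. If also $\beta_0\in\fK(X)$, then $(\hat e,\hat X,H)$ is a based Kasparov module.
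\end{lemma}
\begin{proof}
By Lemma \ref{lem:algebras}, each of the sequences $(\alpha_n)$, $(\beta_n)$ and $(s_n)$ lies in $\fD(X)$ and is asymptotically central. So the entries of a defect of $H$ are compact and tend to zero. The successive differences of these sequences lie in $\fK(X)$ and tend to zero, and by \eqref{eq:R} the same is true of the entries of $R$. The last statement follows from \eqref{eq:square}.
\end{proof}

A \emph{sampling} for a norm continuous path $(T_t)$ is a sequence $1=t_0<t_1<\cdots\to\infty$ such that
\[
 \sup\{\|T_u-T_v\|:u,v\in[t_n,t_{n+1}]\}\to0 .
\]
Any finite collection of paths has a common sampling, obtained by subdividing each interval $[k,k+1]$ finely enough. Let $(e,X,U)$ be a van Daele cycle with sampling $(t_n)$. Then $W_n=U_{t_n}$ satisfies all the hypotheses of Lemma \ref{lem:chain}, because $W_n=e$ and $c_n=1$ modulo $\fK(X)$. We obtain a based Kasparov module $(\hat e,\hat X,H(U_{t_n}))$.

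\subsection{The isomorphism of $DK^G$ and $KK^G$}

\begin{lemma}\label{lem:AC}
Let $(e,X,U)$ be a van Daele cycle with sampling $(t_n)$. Then $H(U_{t_n})$ has a localisation $(H_t)$ such that $\kappa_{\hat e}(H_t)$ is uniformly homotopic to $U_t\oplus\hat e|_{(1-p)\hat X}$. In particular
\[
 \fA[(\hat e,\hat X,H(U_{t_n}))]=[(e,X,U)].
\]
\end{lemma}
\begin{proof}
Write $U_t=ec(t)+s(t)$, and put $\alpha(t)=c(t)^+$ and $\beta(t)=c(t)^-$. Let $H_t$ be the chain of the sequence $(U_{t\vee t_n})_n$, so that $H_1=H(U_{t_n})$. Over a bounded interval of $t$ only finitely many entries change, and they change continuously and by locally compact operators. Every entry of $H_t$ is the value at a time $\geq t$ of one of the asymptotically central paths $\alpha$, $\beta$, $\pm s$. Hence $(H_t)$ is a localisation of $H_1$.

The times $t\vee t_n$ and $t\vee t_{n+1}$ are either equal, or both lie in $[t_n,t_{n+1}]$ with $t_{n+1}>t$. So $\sup_n\|U_{t\vee t_{n+1}}-U_{t\vee t_n}\|\to0$ as $t\to\infty$. By \eqref{eq:square} and \eqref{eq:R},
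\[
 \|1-H_t^2-\beta(t)^2p\|\to0,\qquad\text{and therefore}\qquad\|\rho(H_t)-\beta(t)p\|\to0 .
\]
Since $\alpha(t)\beta(t)=0$, we have $H_t\beta(t)p=s(t)\beta(t)p$. Now \eqref{eq:kappa} gives
\begin{equation}\label{eq:limit}
 \big\|\kappa_{\hat e}(H_t)-U'_t\oplus\hat e|_{(1-p)\hat X}\big\|\to0,\qquad
 U'_t=e\big(1-2\beta(t)^2\big)+2s(t)\beta(t).
\end{equation}

It remains to compare $U'$ with $U$. Parametrise the unit circle by $(c,s)=(-\cos\phi,\sin\phi)$ with $\phi\in[-\pi,\pi]$. For $\lambda\in[1,2]$, let $\Phi_\lambda$ be the continuous self-map of the circle given by
\[
 \phi\mapsto\max(-\pi,\min(\lambda\phi,\pi)).
\]
It fixes $(1,0)$ and commutes with the reflection $(c,s)\mapsto(c,-s)$. Moreover $\Phi_1$ is the identity and $\Phi_2(c,s)=(1-2(c^-)^2,\,2sc^-)$.

Apply $\Phi_\lambda$ to the commuting pair $(c(t),s(t))$. The grading and conjugation by $e$ both act on this pair by the reflection, so the new pair again defines an OSU by \eqref{eq:cs}. This OSU equals $e$ modulo $\fK(X)$ because $(1,0)$ is fixed. By Lemma \ref{lem:algebras} we have a uniform homotopy of cycles from $U$ to $U'$. Equation \eqref{eq:limit} and Lemma \ref{lem:close} finish the proof.
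\end{proof}

\begin{lemma}\label{lem:CA}
Let $(F_t)$ be a localisation of $(e,X,F)$ and let $(t_n)$ be a sampling for $(F_t)$. Then $H(\kappa_e(F_{t_n}))$ is operator homotopic to the direct sum of $F$ and a degenerate based Kasparov module.
\end{lemma}
\begin{proof}
For $\lambda\in[0,2]$ consider the OSUs
\[
 W_n^\lambda=-e\cos\lambda\theta(F_{t_n})+\sin\lambda\theta(F_{t_n}).
\]
Their chain $H^\lambda$ has entries
\begin{equation}\label{eq:lambda}
 \alpha_n=\big(\cos\lambda\theta(F_{t_n})\big)^-,\qquad
 \beta_n=\big(\cos\lambda\theta(F_{t_n})\big)^+,\qquad
 s_n=\sin\lambda\theta(F_{t_n}).
\end{equation}
It is norm continuous in $\lambda$, and at $\lambda=2$ it is the chain in the statement. By Lemma \ref{lem:chain}, for every $\lambda$ we have $H^\lambda\in\fD(\hat X)$ and the remainder $R$ in \eqref{eq:square} is locally compact.

For $\lambda\in[1,2]$ the function $(\cos\lambda\theta)^+$ vanishes at $\pm1$, so $\beta_0\in\fK(X)$. This part of the path is thus an operator homotopy of based Kasparov modules.

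For $\lambda\in[0,1]$ every $\alpha_n$ vanishes, so site $0$ splits off:
\[
 H^\lambda=\sin\lambda\theta(F_1)\oplus K^\lambda\quad\text{on}\quad p\hat X\oplus(1-p)\hat X .
\]
At $\lambda=1$ the first summand is a locally compact perturbation of $F$. By \eqref{eq:square}, $K^\lambda$ is a based Kasparov module for every $\lambda\in[0,1]$. The operator $K^0$ exchanges the sites $2n+1$ and $2n+2$, and so is degenerate.
\end{proof}

These two computations give the main theorem.

\begin{thm}\label{thm:main}
Let $G$ be a locally compact, $\sigma$-compact group or groupoid as in Section \ref{sec:prelim}. Let $A$ and $B$ be graded Real $G$-algebras, with $A$ separable and $B$ $\sigma$-unital. Then $DK^G(A,B)$ is a group, and the Cayley transform
\[
 \fA:KKR^G(A\hox\Cl_{1,0},B)\to DK^G(A,B)
\]
is an isomorphism. Its inverse is
\[
 \fC[(e,X,U)]=\big[\big(\hat e,\hat X,H(U_{t_n})\big)\big],
\]
where $(t_n)$ is any sampling for $U$. The same holds for complex and for real $C^*$-algebras.
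\end{thm}
\begin{proof}
Lemma \ref{lem:AC} shows that $\fA$ is surjective. Suppose that two based Kasparov modules, with localisations $(F_t)$ and $(F'_t)$, have the same image. Their Cayley transforms are then linked by finitely many homotopies and unitary equivalences. Choose one sampling for $(F_t)$, $(F_t')$ and all these homotopies. The chain construction commutes with unitary equivalence and with evaluation at points of $[0,1]$. So the chains of the homotopies link the chains of the two Cayley transforms by homotopies of based Kasparov modules. By Lemma \ref{lem:CA}, the two original modules have the same class.

Thus $\fA$ is an additive bijection, and $DK^G(A,B)$ is a group. Lemma \ref{lem:AC} now shows that $H(U_{t_n})$ represents $\fA^{-1}[(e,X,U)]$ for every sampling.
\end{proof}

The second part of the following corollary shows that, for groups, the relation in Definition \ref{def:DK} can usually be replaced by stable norm homotopy, as in van Daele's theory.

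\begin{cor}\label{cor:main}
\begin{enumerate}
\item There is an isomorphism $KKR^G(A,B)\cong DK^G(A,B\hox\Cl_{1,0})$.
\item Let $G$ be a second countable group, and suppose that $G$ is compact or that we are in the complex case. Then equality in $DK^G(A,B)$ is the relation generated by unitary equivalence, uniform homotopy and addition of degenerate cycles.
\end{enumerate}
\end{cor}
\begin{proof}
Part 1 is Theorem \ref{thm:main} combined with Clifford periodicity. Under the hypotheses of part 2, homotopy of Kasparov modules is generated by unitary equivalence, operator homotopy and addition of degenerate modules; see \cite[\S6, Theorem 1]{Kas80} and \cite[Remarque 5.11(2)]{BS}. By Lemma \ref{lem:AC} and Theorem \ref{thm:main}, it suffices to show that the Cayley transform turns these moves into the stated ones. Changing the localisation is a uniform homotopy. For an operator homotopy $F^\lambda$, apply Lemma \ref{lem:loc} to all rational $\lambda$ at once. Then $\kappa_e(F^\lambda(h_t))$ is a uniform homotopy. A degenerate $F$ is its own localisation and satisfies $\rho(F)a=0$, so $\kappa_e(F)$ is degenerate.
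\end{proof}

\section{Applications to van Daele $K$-theory}\label{sec:K}

Here we show that on constant paths $\fC$ is the inverse Cayley transform. We use the following facts from \cite[Lemma 4.5 and Proposition 4.8]{BKR}. If $U$ and $e$ are OSUs on $X$, then
\[
 T=\Cay_e^{-1}(U)=e(U+e)(U-e)^{-1}
\]
is an odd, self-adjoint, regular operator on $Y=\overline{(U-e)X}$. It anti-commutes with $e$, and it satisfies $(1+T^2)^{-1}=\frac14(U-e)^2$ and $\Cay_e(T)=U|_Y$.

\begin{prop}\label{prop:constant}
Let $e$ and $U$ be base points on an $(A,B)$-module $X$ with $U-e\in\fK(X)$, and regard $U$ as a constant path. Then $\fC[(e,X,U)]=[(e,Y,\Cay_e^{-1}(U))]$.
\end{prop}
\begin{proof}
Put $q=U-e$. Since $eq=-qU$ and $Uq=-qe$, the submodule $Y$ is preserved by $e$ and $U$, as well as by $A$ and $G$. Let $M=\{\xi\in C([0,1],X):\xi(1)\in Y\}$. The operator $q$ is an adjointable map from $C([0,1],X)$ to $M$. So for homogeneous $a\in A$ the operator $q^3a=\pm q(qa)q$ is compact on $M$. As $q=\lim_n(q^2+1/n)^{-1}q^3$, we get $q\in\fK(M)$. Hence $(e,M,U)$ is a homotopy from $(e,X,U)$ to $(e,Y,U|_Y)$.

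The bounded transform of $T$ defines a based Kasparov module on $Y$ with vanishing defects, so it is its own localisation. By \eqref{eq:cayley}, $\fA$ sends its class to $[(e,Y,U|_Y)]$.
\end{proof}

Now let $G$ be trivial and $A=\C$. An element of $DK(B)$ is a difference $[V]-[W]$ of OSUs in $M_n(B^\sim\hox\Cl_{1,1})$ with $V-W\in M_n(B\hox\Cl_{1,1})$. These OSUs act on $X=(B\hox\C^2)^n$.

\begin{cor}
The formula $j([V]-[W])=[(W,X,V)]$ defines an isomorphism $j:DK(B)\to DK(\C,B)$, and $\fC\circ j$ is the Cayley isomorphism of \cite{BKR}.
\end{cor}
\begin{proof}
By Proposition \ref{prop:constant}, $\fC[(W,X,V)]=[(W,\overline{(V-W)X},\Cay_W^{-1}(V))]$. By \cite[Theorem 4.15]{BKR}, the right-hand side defines an isomorphism $DK(B)\to KKR(\Cl_{1,0},B)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}
The identification $j$ can also be seen directly. Let $P$ be the image of $1\in\C$. By Lemma \ref{lem:close} we may replace $U_t$, for large $t$, by the phase of $PU_tP+(1-P)U_t(1-P)$. The summand on $(1-P)X$ is degenerate, and $U_{1+\lambda(t-1)}$ deforms the other summand to a constant path. Kasparov stabilisation over $B\hox\Cl_{0,1}$ moves it to the standard module with its standard base point $Z$. The same steps apply to homotopies, and one arrives at van Daele's homotopy classes of OSUs $U$ with $U-Z$ compact.
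\hfill$\diamond$
\end{rmk}

\begin{example}[Constant paths do not suffice]\label{ex:circle}
Work in the complex case with $B=\C$. Take either $A=C(S^1)$ and $G$ trivial, or $A=\C$ and $G=\Z$. In both cases Theorem \ref{thm:main} gives $DK^G(A,\C)\cong K^1(C(S^1))\cong\Z$. A module with base point has the form $\mathcal H\otimes\C^2$, and
\[
 e=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad U_t=\begin{pmatrix}0&u_t^*\\u_t&0\end{pmatrix}.
\]
By Proposition \ref{prop:unbdd}, a generator is $u_t=(D+it)(D-it)^{-1}$ with $D=-i\,d/dx$ on $L^2(S^1)$. In the second case $n\in\Z$ acts by multiplication by $e^{inx}$.

On the other hand, every constant cycle is zero. After removing a degenerate summand, $u-1$ is compact and $u$ commutes with $A$ and $G$. Then $u=\exp(ik)$ for a compact self-adjoint Borel function $k$ of $u$, and $\exp(i\lambda k)$ is a homotopy to $1$.
\hfill$\diamond$
\end{example}

\section{Applications to $KE$-theory}\label{sec:KE}

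In this section $G$ is a locally compact, $\sigma$-compact group and there are no base points. We use the notation of the complex case, though the proofs also apply with real structures. The new feature is that the module, the representation and the group action all vary with $t$.

\subsection{Asymptotic Kasparov modules}

Let $\E$ be an $(A,C_0(L,B))$-module, with fibres $\E_t$. Let $\sI$ be the ideal of adjointable operators $T$ such that $fT$ is compact for every $f\in C_0(L)$. Let $\sJ$ be the ideal of those with $\|T_t\|\to0$. Their intersection is the ideal of compact operators.

An \emph{asymptotic Kasparov module} \cite{Dum} is a pair $(\E,F)$, with $F$ odd and $G$-continuous, such that for all $a\in A$ and $g\in G$
\[
 (F-F^*)a,\ \ [F,a],\ \ (gFg^{-1}-F)a\ \in\ \sJ,\qquad a(F^2-1)a^*\geq0\ \text{ modulo }\sI+\sJ .
\]
Their homotopy classes form $KE^G(A,B)$. The homomorphism $\Theta:KK^G(A,B)\to KE^G(A,B)$ sends $(X,F)$ to $(C_0(L,X),(1-h_t)F(1-h_t))$, where $(h_t)$ is a quasi-central, quasi-invariant approximate unit for $\End^0_B(X)$.

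It is convenient to normalise these cycles. We call $(\E,F)$ a \emph{$KE$-cycle} if $F$ is odd and self-adjoint, $(F_t)$ is asymptotically central, and $(F^2-1)a\in\sI+\sJ$ for all $a\in A$. We use two elementary moves.
\begin{enumerate}
\item[(P)] Let $F$ be a $KE$-cycle and let $F'$ be odd, self-adjoint and asymptotically central, with $(F'-F)A\subset\sI+\sJ$. Then the straight line from $F$ to $F'$ is a homotopy of $KE$-cycles. Note that a self-adjoint $T$ with $TA\subset\sJ$ is automatically asymptotically central.
\item[(D)] A $KE$-cycle with $(F^2-1)A\subset\sJ$ is homotopic to zero through $C_0([0,1),\E)$.
\end{enumerate}

Homotopy classes of $KE$-cycles also give $KE^G(A,B)$. To see this, deform an asymptotic Kasparov module linearly to its real part, again written $F$, and then to $\sin\theta(F)$. Modulo $\sI+\sJ$ the operator $n=(F^2-1)^-=1-\sin^2\theta(F)$ commutes with $A$, and
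\[
 0\leq na(F^2-1)a^*n=-an^3a^*,
\]
so $an\in\sI+\sJ$. The squares along the second segment are at least $1-n$, so positivity is retained. The end point is a $KE$-cycle, since $G$-continuity makes the convergence uniform on compact subsets of $G$. Conversely, averaging a $KE$-cycle against a probability density in $C_c(G)$ makes it $G$-continuous and is a move of type (P). Both operations apply to homotopies, and they are mutually inverse on classes.

Homotopies of $KE$-cycles can be concatenated. Indeed, two decompositions in $\sI+\sJ$ at a junction differ by a compact operator, and compact operators lift.

\begin{defn}
A $KE$-cycle is \emph{strict} if its restriction to each compact interval $I\subset L$ is a Kasparov $(A,C(I,B))$-module. For a strict cycle put $\sigma(\E,F)=[(\E_1,F_1)]\in KK^G(A,B)$.
\end{defn}

The cycle defining $\Theta(x)$ is strict, and $\sigma$ takes the value $x$ on it.

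\begin{lemma}\label{lem:strict}
The class of a strict cycle $(\E,F)$ is $\Theta(\sigma(\E,F))$.
\end{lemma}
\begin{proof}
Pull $(\E,F)$ back along the map $L\times[0,1]\to L$, $(t,\mu)\mapsto1+\mu(t-1)$, and call the result $(\E',F')$. For each integer $k\geq1$ it is a Kasparov module over $I_k\times[0,1]$, where $I_k=L\cap[k-1,k+1]$. There Lemma \ref{lem:loc} gives an odd self-adjoint compact perturbation $F^{(k)}$ of $F'$, of norm at most $2\|F\|$, whose first $k$ test defects have norm less than $1/k$.

Take a partition of unity $(\omega_k)$ on $L$ with $\omega_k$ supported in $I_k$. Then $F''=\sum_k\omega_kF^{(k)}$ is asymptotically central and $F''-F'\in\sI$. So $(\E',F'')$ is a homotopy of $KE$-cycles. By (P), its end at $\mu=1$ is homotopic to $(\E,F)$, and its end at $\mu=0$ represents $\Theta[(\E_1,F_1)]$.
\end{proof}

\subsection{The isomorphism of $KK^G$ and $KE^G$}

Call a $KE$-cycle \emph{prepared} if $F^2-1\in\sI$ and $\E=C_0(L,X)$ as a graded $C^*$-module. The actions of $a\in A$ and $g\in G$ on the fibre $\E_t=X$ may still depend on $t$, and we write them as $a_t$ and $g_t$.

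\begin{lemma}\label{lem:prepare}
Every $KE$-cycle is homotopic to a prepared one. If two strict cycles are homotopic, then there is a prepared homotopy whose ends are strict and have the same values of $\sigma$ as the given cycles.
\end{lemma}
\begin{proof}
Let $a_0\in A$ be even and strictly positive. Since $\rho(\pm1)=0$, there is an even $k\in\sI$ with $\rho(F)^{1/2}a_0-k\in\sJ$. Put
\[
 m_t=\rho(F_t)^{1/2}(1+tk_tk_t^*)^{-1}\rho(F_t)^{1/2}.
\]
Then $m-\rho(F)\in\sI$. Also $\|(1+tk_tk_t^*)^{-1}k_t\|\leq t^{-1/2}$, so $ma_0\in\sJ$ and hence $mA\subset\sJ$.

Let $\E^\circ$ be $\E$ with the opposite grading and the zero representation of $A$. On $\E\oplus\E^\circ$ set
\[
 F'=\begin{pmatrix}\sin\theta(F)&m\\m&-\sin\theta(F)\end{pmatrix}.
\]
By (P) and (D), this is a $KE$-cycle homotopic to $(\E,F)$. As $m=\cos\theta(F)$ modulo $\sI$, we have $F'^2-1\in\sI$. Now add the standard graded $C_0(L,B)$-module, with the zero representation and a constant OSU. Kasparov's stabilisation theorem, applied without regard to the actions, shows that the sum is prepared.

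For the second statement, apply this construction to the homotopy. At a strict end, $ma$ and $(\sin\theta(F)-F)a$ lie in $\sI$. So over each compact interval that end changes only by a locally compact perturbation and by summands on which $A$ acts as zero.
\end{proof}

We now form the chain of a prepared cycle. This is possible because the only entries of \eqref{eq:chain} that connect different times are the $\beta_n$, and these will be compact.

\begin{lemma}\label{lem:field}
Let $(\E,F)$ be prepared. The construction below gives a strict cycle homotopic to $(\E,F)$. If $(\E,F)$ is itself strict, then both cycles have the same value of $\sigma$.
\end{lemma}
\begin{proof}
\emph{Choice of times.} For $\lambda\in[1,2]$ and $u\in L$ define $\alpha_u,\beta_u,s_u$ by \eqref{eq:lambda}, with $F_u$ in place of $F_{t_n}$. These families are bounded, $*$-strongly continuous in $u$ and asymptotically central. They are norm continuous in $\lambda$, uniformly in $u$. Since $F^2-1\in\sI$ we have $\beta\in\sI$, which means that $\beta_u$ is compact and norm continuous in $u$.

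Regard $\beta_u$ as a map $\E_v\to\E_u$, and consider the error terms
\begin{gather}
 \beta_u^2-\beta_v^2,\qquad\beta_u(s_v-s_u),\qquad\beta_u(\alpha_v-\alpha_u),\label{eq:E1}\\
 a_u\beta_u-\beta_ua_v,\qquad(g_u\beta_ug_v^{-1}-\beta_u)a_v,\qquad a_u(g_u\beta_ug_v^{-1}-\beta_u).\label{eq:E2}
\end{gather}
They are compact and jointly norm continuous in $(\lambda,g,u,v)$. Indeed, the product of a norm continuous compact family and a bounded $*$-strongly continuous family is norm continuous. For the group action one also uses that $g_u|\xi\rangle\langle\eta|g_v^{-1}=|g_u\xi\rangle\langle g_v\eta|$.

When $v=u$ the terms \eqref{eq:E1} vanish, and the terms \eqref{eq:E2} tend to zero as $u\to\infty$. Fix a dense sequence in $A$ and an exhaustion of $G$ by compact sets $Q_k$. Subdivide $[k,k+1]$ so finely that, for $u,v$ in one piece, every error term is within $1/k$ of its value at $v=u$. We require this for all $\lambda$, all $g\in Q_k$ and the first $k$ elements $a$. This gives $1=t_0<t_1<\cdots\to\infty$ such that
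\begin{equation}\label{eq:admissible}
 \text{the terms \eqref{eq:E1} and \eqref{eq:E2} with }u,v\in[t_n,t_{n+1}]\text{ tend to zero as }n\to\infty,
\end{equation}
for each $a\in A$, uniformly in $\lambda,u,v$ and in $g$ in compact sets. Any sequence with this property may be used below.

\emph{The homotopy.} Let $\hat\E=C_0(L,\hat X)$. In the fibre at $t$, give the sites $2n$ and $2n+1$ the actions of $A$ and $G$ on $\E_{t\vee t_n}$, with the usual sign on the odd site. Let $H^{(\lambda)}_t$ be the matrix \eqref{eq:chain} whose $n$-th entries are $\alpha_u,\beta_u,s_u$ at $u=t\vee t_n$. This defines an odd self-adjoint operator on $\hat\E$, norm continuous in $\lambda$. Equations \eqref{eq:square} and \eqref{eq:R} hold in each fibre.

Put $(u,v)=(t\vee t_n,t\vee t_{n+1})$. Up to signs and adjoints, the entries of $R$ are the terms \eqref{eq:E1}. Likewise the entries of the defects of $H_t^{(\lambda)}$ are the terms \eqref{eq:E2} and the defects of $\alpha_u$ and $s_u$. Either $u=v=t\geq t_{n+1}$, or $u,v\in[t_n,t_{n+1}]$ and $t_{n+1}>t$. So by \eqref{eq:admissible},
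\begin{equation}\label{eq:decay}
 \text{all these entries tend to zero as }\max(t,n)\to\infty .
\end{equation}
In particular $H^{(\lambda)}$ is asymptotically central and $R\in\sJ$. As $\beta^2p\in\sI$, the path $(\hat\E,H^{(\lambda)})$, $\lambda\in[1,2]$, is a homotopy of $KE$-cycles.

At $\lambda=1$ we have $\alpha=0$, so $H^{(1)}=\sin\theta(F)\oplus K$ with $K^2-1\in\sJ$. By (P) and (D), this cycle is homotopic to $(\E,F)$.

At $\lambda=2$ both $s$ and $\alpha-1$ lie in $\sI$, because the corresponding functions vanish at $\pm1$. Hence all the entries in \eqref{eq:decay} are compact over each compact interval. They tend to zero as $n\to\infty$, so $(\hat\E,H^{(2)})$ is strict. This is the required cycle.

\emph{The strict case.} Suppose that $(\E,F)$ is strict. Then the entries in \eqref{eq:decay} are compact for every $\lambda$, so the fibres $H_1^{(\lambda)}$ form an operator homotopy of Kasparov modules. Therefore
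\[
 \sigma(\hat\E,H^{(2)})=\sigma(\E,F)+[K_1],\qquad
 K_1=\bigoplus_n\begin{pmatrix}-s_u&\beta_u\\\beta_u&s_v\end{pmatrix},
\]
where $\lambda=1$ and $(u,v)=(t_n,t_{n+1})$ in the $n$-th block.

In this block and in its module, replace $v$ by $t_n+\mu(t_{n+1}-t_n)$ with $\mu\in[0,1]$. By strictness each block becomes a Kasparov $(A,B[0,1])$-module. Its defects and its square minus $1$ tend to zero as $n\to\infty$, by \eqref{eq:admissible} and the asymptotic centrality of $s$. So the direct sum is a homotopy from $K_1$ to
\[
 \bigoplus_n\begin{pmatrix}-\sin\theta(F_{t_n})&\cos\theta(F_{t_n})\\\cos\theta(F_{t_n})&\sin\theta(F_{t_n})\end{pmatrix}.
\]
Replacing $\theta$ by $\tau\theta$, $\tau\in[0,1]$, gives a norm continuous path of OSUs with compact defects. At $\tau=0$ the module is degenerate. Thus $[K_1]=0$.
\end{proof}

\begin{thm}\label{thm:KE}
Let $G$ be a locally compact, $\sigma$-compact group, and let $A$ and $B$ be graded $G$-algebras with $A$ separable and $B$ $\sigma$-unital. Then $\Theta:KK^G(A,B)\to KE^G(A,B)$ is an isomorphism. Its inverse sends the class of a prepared cycle to the class of the chain $H^{(2)}_1$.
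\end{thm}
\begin{proof}
By Lemmas \ref{lem:prepare} and \ref{lem:field}, every class is represented by a strict cycle $(\hat\E,H^{(2)})$. By Lemma \ref{lem:strict} this class is $\Theta[H_1^{(2)}]$. So $\Theta$ is surjective.

Injectivity is due to Meyer \cite{Meyer}, and we include an argument that covers our hypotheses. Suppose that $\Theta(x_0)=\Theta(x_1)$. Lemma \ref{lem:prepare} gives a prepared homotopy with strict ends, on which $\sigma$ takes the values $x_0$ and $x_1$. Apply Lemma \ref{lem:field} to it, with coefficient algebra $B[0,1]$. The chosen times satisfy \eqref{eq:admissible} at both ends, and the construction commutes with evaluation there. So $H_1^{(2)}$ is a homotopy of Kasparov modules whose ends represent $x_0$ and $x_1$.
\end{proof}

\begin{rmk}
Dumitra\c{s}cu \cite{Dum} proved that $\Theta$ preserves products for separable complex algebras. On such algebras $\Theta$ is therefore an isomorphism of categories. A Kasparov product can be computed by the product construction of $KE$-theory, and Theorem \ref{thm:KE} then turns the result back into a Kasparov module.
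\hfill$\diamond$
\end{rmk}

\end{document}
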